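\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Trudinger--Moser suprema for subspaces]{Trudinger--Moser suprema for finite-dimensional subspaces: sharp growth and extremals in dimension $N$}
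\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46E35, 26D10, 35B33, 46B07}
\keywords{Trudinger--Moser inequality; Adams inequality; finite-dimensional subspaces; extremals; logarithmic weights}

\begin{abstract}
Let $\Omega\subset\R^N$, $N\ge2$, have finite measure, and let $X$ be a $k$-dimensional subspace of $W^{1,N}_0(\Omega)$. We show that, in the Trudinger--Moser inequality, the supremum over the unit ball of $X$ can be taken inside the integral without lowering the critical exponent. The integral is then at most $C_N|\Omega|k^{N/2}$, and the power $N/2$ is optimal. On bounded Lipschitz domains we prove that an extremal subspace exists for every $k$ and every $N\ge2$. For Adams' inequality of any order $m<N$ the optimal power is $\max\{1,\frac N{2m}\}$, and extremal subspaces exist whenever $N\ge2m$. The upper bound also holds for the logarithmic weights of Calanchi and Ruf, uniformly in the weight.
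\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $\Omega\subset\R^N$ be an open set of finite measure and let $1\le m<N$ be an integer. Put $p=N/m$ and $p'=p/(p-1)$. Write $\nabla^m=\Delta^{m/2}$ for even $m$ and $\nabla^m=\nabla\Delta^{(m-1)/2}$ for odd $m$, and equip the real Sobolev space $W^{m,p}_0(\Omega)$ with the norm $\|\nabla^mu\|_p$. By the work of Trudinger \cite{Trudinger} and Moser \cite{Moser} for $m=1$, and of Adams \cite{Adams} in general, there is an explicit constant $\alpha_*=\alpha_*(N,m)$ such that
\begin{equation}\label{eq:Moser}
\sup_{\|\nabla^mu\|_p\le1}\int_\Omega e^{\alpha_*|u|^{p'}}\dd x\le C|\Omega|,
\end{equation}
while any larger constant makes the supremum infinite. For $m=1$ one has $\alpha_*=\alpha_N=N\omega_{N-1}^{1/(N-1)}$, where $\omega_{N-1}=|\mathbb S^{N-1}|$.

A central problem of the theory is whether such critical suprema are attained. For $m=1$ this was settled by Carleson and Chang \cite{CC}, Flucher \cite{Flucher} and Lin \cite{Lin}; a dual approach was recently found by Li and Sun \cite{LiSun}. The case $N=2m$ is due to Lu and Yang \cite{LuYang} and to DelaTorre and Mancini \cite{DM}; see also \cite{OM} for Navier conditions. For the radial inequalities with logarithmic weights of Calanchi and Ruf \cite{CR,CRN}, attainment for all $\beta\in[0,1)$ was proved by de Oliveira \cite{Oliveira} when $N=2$, and by de Oliveira, do \'O and Ponciano \cite{OOP} when $N\ge3$. The latter paper is the starting point of the present work.

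These results concern one function at a time. In Hilbert spaces, many Sobolev inequalities have much stronger versions for orthonormal systems; see Lieb \cite{Lieb} and the survey \cite{Frank}. Trudinger--Moser inequalities of this kind were obtained by Arora, Nam and Nguyen \cite{ANN} on bounded domains, and by Nguyen and Tran \cite{NT} on $\R^2$. They are formulated through orthogonality, and so they say nothing about Moser's inequality in dimension $N\ge3$.

Here we study a formulation that makes sense for every $p$. For a finite-dimensional subspace $X\subset W^{m,p}_0(\Omega)$, set
\[
M_X(x)=\sup\big\{|u(x)|:\ u\in X,\ \|\nabla^mu\|_p\le1\big\}.
\]
This function is defined almost everywhere once representatives of a basis of $X$ are fixed. If $p=2$, then $M_X^2=\sum_ju_j^2$ is the density of any orthonormal basis $(u_j)$ of $X$. We define
\begin{equation}\label{eq:MTk}
\MT_k(\Omega)=\sup_{\dim X\le k}\int_\Omega e^{\alpha_*M_X^{p'}}\dd x .
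\end{equation}
Thus $\MT_1(\Omega)$ is the supremum in \eqref{eq:Moser}. Even the finiteness of $\MT_2(\Omega)$ does not follow directly from \eqref{eq:Moser}, since estimating $M_X$ through a basis or a finite net loses a factor in the exponent. Our first result determines the order of $\MT_k(\Omega)$.

\begin{theorem}\label{thm:main}
Let $1\le m<N$. There are $c,C>0$, depending only on $N$ and $m$, such that for every open set $\Omega\subset\R^N$ of finite measure containing a ball of radius $R$, and every $k\ge1$,
\[
c\,R^N\,k^{\max\{1,\frac N{2m}\}}\le\MT_k(\Omega)\le C\,|\Omega|\,k^{\max\{1,\frac N{2m}\}}.
\]
In particular, every $k$-dimensional subspace $X\subset W^{1,N}_0(\Omega)$ satisfies
\begin{equation}\label{eq:first-order}
\int_\Omega\ \sup_{u\in X,\ \|\nabla u\|_N\le1}e^{\alpha_N|u(x)|^{\frac N{N-1}}}\dd x\le C_N\,|\Omega|\,k^{N/2},
\end{equation}
and neither $\alpha_N$ nor the power $N/2$ can be improved.
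\end{theorem}

Moser functions concentrating at $k$ different points give a lower bound that is linear in $k$. By Theorem~\ref{thm:main}, this is the true order exactly when $p\le2$. For Moser's inequality it is therefore the wrong order in every dimension $N\ge3$. Our second result extends the theorems of Carleson--Chang, Flucher and Lin to every $k$.

\begin{theorem}\label{thm:attainment}
Let $N\ge2m$ and let $\Omega\subset\R^N$ be a bounded Lipschitz domain. Then $\MT_k(\Omega)$ is attained for every $k\ge1$. In particular, the left-hand side of \eqref{eq:first-order} has a maximizer $X$ for all $N\ge2$ and $k\ge1$.
\end{theorem}

Critical problems for systems need not have extremals: the rank-two problem studied by Li and Zeng \cite{LiZeng} has none. We know of no earlier inequality like \eqref{eq:first-order} for $p\ne2$, and of no published attainment result for \eqref{eq:MTk} with $k\ge2$.

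We also treat the weighted setting of \cite{OOP}. Let $B_r$ be the ball of radius $r$ about the origin, and $B=B_1$. For $0\le\beta<1$, put
\[
w_\beta(x)=(-\log|x|)^{\beta(N-1)},\qquad\gamma_{N,\beta}=\frac N{(N-1)(1-\beta)},\qquad\alpha_{N,\beta}=N\big[(1-\beta)\omega_{N-1}^{\frac1{N-1}}\big]^{\frac1{1-\beta}}.
\]
The space $W^{1,N}_{0,\mathrm{rad}}(B,w_\beta)$ is obtained by completing the radial test functions in the norm $\|u\|_{w_\beta}=(\int_B|\nabla u|^Nw_\beta\dd x)^{1/N}$.

\begin{theorem}\label{thm:weights}
Let $N\ge2$ and $0\le\beta<1$. Every $k$-dimensional subspace $X\subset W^{1,N}_{0,\mathrm{rad}}(B,w_\beta)$ satisfies
\[
\int_B\ \sup_{u\in X,\ \|u\|_{w_\beta}\le1}e^{\alpha_{N,\beta}|u(x)|^{\gamma_{N,\beta}}}\dd x\le C_N\,k^{N/2},
\]
with $C_N$ independent of $\beta$.
\end{theorem}

We now describe the proofs and their sources. Symmetrization is not linear, so it cannot be applied to a subspace. We start instead from Adams' representation formula and the stability of H\"older's inequality. The latter is also behind the one-dimensional arguments of \cite{Moser,LiSun}. It shows that $M_X$ can be nearly critical on a cube only if $X$ almost contains the Moser function of that cube. A stopping-time partition in the spirit of Birman and Solomyak \cite{BS} then groups the dyadic cubes into trees. The key point is that, within one tree, $X$ can approximate essentially only one Moser function (Proposition~\ref{prop:tree}). The lower bound for $p>2$ uses Maurey's sampling method \cite{Pisier}. Its power $p/2$ is the one that governs Euclidean sections of $\ell^p$ \cite{FLM}.

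For Theorem~\ref{thm:attainment} we do not compute a concentration level, as is done in the Carleson--Chang scheme followed in \cite{OOP}. We modify a concentrating sequence itself. A linear operation reduces the long annuli around a concentration point to logarithmic length $O(L)$. A randomized form of Widman's hole-filling argument \cite{Widman} shows that this costs only $e^{-cL}$, while the new subspace gains more than that elsewhere.

\begin{remark}
For $m<N<2m$ the decay in Proposition~\ref{prop:tree} is too slow for this last argument, and we do not prove attainment in that range. We also make no claim about attainment, or about optimality of the power, in Theorem~\ref{thm:weights}.
\end{remark}

Section~\ref{sec:moser} collects estimates for Moser functions. Section~\ref{sec:trees} contains the tree decomposition, and Section~\ref{sec:neck} the operation on annuli. The three theorems are proved in Section~\ref{sec:proofs}.

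\section{Moser functions and dyadic seminorms}\label{sec:moser}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N$ and $m$. Put $q=\max\{2,p\}$. Let $\|\cdot\|_*$ be the $L^p$ norm if $p\ge2$, and a norm of the Lorentz space $L^{p,2}$ if $p<2$. In both cases $\|f\|_*\le C\|f\|_p$. For the H\"older and convolution inequalities in Lorentz spaces we refer to \cite{ONeil}.

Let $D=\alpha_*^{-1/p'}\nabla^m$. The representation formula and the value of $\alpha_*$ in \cite{Adams} amount to
\begin{equation}\label{eq:rep}
u(x)=\int_{\R^N}K(y-x)\cdot Du(y)\dd y,\qquad|K(z)|^{p'}=\frac1{|B||z|^N},
\end{equation}
for $u\in C_0^\infty(\R^N)$. Here $K(z)$ is a constant multiple of $|z|^{m-N}$ for even $m$, and of $|z|^{m-N-1}z$ for odd $m$. By density, \eqref{eq:rep} holds a.e.\ for $u\in W^{m,p}_0(\Omega)$. Note that $\int_{r<|z|<r'}|K|^{p'}=N\log(r'/r)$.

Optimizing over the multiples of each $u$ gives
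\begin{equation}\label{eq:rho}
\rho_X(x):=\alpha_*M_X(x)^{p'}=\max_{u\in X}J_x(u),\qquad J_x(u):=p'u(x)-(p'-1)\|Du\|_p^p .
\end{equation}
The maximizer $u_x$ is unique, depends measurably on $x$, and satisfies $\|Du_x\|_p^p=\rho_X(x)$. We shall use the standard two-sided estimate for the remainder in Young's inequality,
\begin{equation}\label{eq:b}
b(\xi,h):=(p'-1)|\xi|^p-p'|h|^{p-2}h\cdot\xi+|h|^p\asymp(|h|+|\xi-h|)^{p-2}|\xi-h|^2 .
\end{equation}

Let $H=|K|^{p'-2}K$, so that $|H|^{p-2}H=K$ and $|H|^p=|K|^{p'}$. Let $\Lambda(y)=N\log(1/|y|)$. Fix a radial $\eta\in C_0^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. For $0<\delta\le1$, define the Moser function
\[
U_\delta(y)=N\int_\delta^1\eta(y/r)\frac{\dd r}r .
\]
It is supported in $B$, equals $N\log(1/\delta)$ on $B_{\delta/2}$, and differs from $\Lambda$ by a constant on $\{\delta\le|y|\le\frac12\}$. Moreover,
\begin{equation}\label{eq:U}
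U_\delta(y)\ge N\log\frac1{\delta+2|y|},\qquad|\partial^\nu U_\delta(y)|\le C_\nu(\delta+|y|)^{-|\nu|}\quad(|\nu|\ge1).
\end{equation}
By symmetry and homogeneity, $D\Lambda$ is a multiple of $H$. Applying \eqref{eq:rep} to $U_\delta$ at $x=0$ and letting $\delta\to0$ shows that $D\Lambda=H$. Consequently,
\begin{equation}\label{eq:U-energy}
\|DU_\delta\|_p^p\le N\log(1/\delta)+C .
\end{equation}

For $j\ge0$, let $\cD_j$ be the family of half-open dyadic cubes of side $2^{-j}$. Below, a cube always belongs to some $\cD_j$. For a cube $Q$ with center $x_Q$ and side $\ell_Q$, put
\[
U_Q=U_{\ell_Q}(\cdot-x_Q),\qquad h_Q(y)=H(y-x_Q)\one_{\{\ell_Q<|y-x_Q|<1\}},\qquad\tau_Q(f)=1+\|f-h_Q\|_* .
\]
Then $\|DU_Q-h_Q\|_p\le C$ and $\|h_Q\|_p^p=\log(1/|Q|)$. We measure the separation of two cubes by
\[
d(Q,Q')=\log\frac{\ell_Q+\ell_{Q'}+|x_Q-x_{Q'}|}{\min\{\ell_Q,\ell_{Q'}\}}\ \ge\log2 .
\]

\begin{lemma}\label{lem:distance}
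We have $\|h_Q-h_{Q'}\|_*^q\le C\,d(Q,Q')$.
\end{lemma}

\begin{proof}
Let $\Delta$ and $\ell$ be the numerator and denominator in $d(Q,Q')$. On $\{|y-x_Q|>2\Delta\}$,
\[
|H(y-x_Q)-H(y-x_{Q'})|\le C\Delta|y-x_Q|^{-m-1}.
\]
At points of this set where the two cutoffs differ, both $|y-x_Q|$ and $|y-x_{Q'}|$ are comparable to $1$. So this set contributes $O(1)$ in $L^p$. On its complement, each of $|h_Q|$ and $|h_{Q'}|$ is bounded by a translate of $C|z|^{-N/p}\one_{\{\ell<|z|<3\Delta\}}$. The $q$-th power of the norm of this function is at most $C\log(3\Delta/\ell)$.
\end{proof}

Fix a radial Schwartz function $\varphi$ with $\hat\varphi=1$ on $B$ and $\hat\varphi=0$ outside $B_2$. Fix also a Schwartz function $\vartheta$, with values in the same space as $H$, such that $\hat\vartheta$ is supported in $\{\frac12\le|\xi|\le2\}$ and $\int\vartheta\cdot H=1$. This is possible because $H$ is homogeneous and is not a polynomial. Write $\varphi_j=2^{jN}\varphi(2^j\cdot)$ and $\vartheta_j=2^{jN}\vartheta(2^j\cdot)$, and put
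\[
Tf(x)=\int(\eta K)(y-x)\cdot f(y)\dd y .
\]
Set $c_P=0$ for $P\in\cD_0$. For $P\in\cD_j$ with $j\ge1$, define the seminorm
\begin{equation}\label{eq:cP}
c_P(f)=\sup_{x\in P}\Big(|(\varphi_j-\varphi_{j-1})*Tf(x)|+2^{-jm}\Big|\int\vartheta_j(y-x)\cdot f(y)\dd y\Big|\Big).
\end{equation}

\begin{lemma}\label{lem:seminorms}
The seminorms $c_P$ have the following properties.
\begin{enumerate}
\item[(a)] $\sum_Pc_P(f)^q\le C\|f\|_*^q$ for all $f\in L^p$.
\item[(b)] If $Q\in\cD_j$, then $\sum_{i>j}\sum_{P\in\cD_i}c_P(h_Q)^q\le C$.
\item[(c)] If $Q,Q'$ lie in a cube $R$, then at least $c\,d(Q,Q')-C$ cubes $P\subset R$ contain $Q$ or $Q'$ and satisfy $c_P(h_Q-h_{Q'})\ge\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_j=(\varphi_{j+1}-\varphi_{j-2})*f$. The Fourier transform of $\eta K$ is a symbol of order $-m$. Hence each expression in \eqref{eq:cP} is $2^{-jm}$ times the convolution of $f_j$ with a kernel bounded by $C2^{jN}(1+2^j|z|)^{-N-1}$. By Jensen's inequality,
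\begin{equation}\label{eq:generation}
\sum_{P\in\cD_j}c_P(f)^q\le C\,2^{j(N-mq)}\|f_j\|_q^q .
\end{equation}
If $p\ge2$, then $mq=N$, and $\sum_j\|f_j\|_p^p\le C\|f\|_p^p$ by interpolation between $L^2$ and $L^\infty$. If $p<2$, put $s=m-N/2>0$. The sum over $j$ of \eqref{eq:generation} is then at most $C\|(-\Delta)^{-s/2}f\|_2^2\le C\|f\|_*^2$. This proves (a).

By (a), it suffices to prove (b) for $f=DU_Q$. In that case \eqref{eq:U} gives
\[
\|f_i\|_q\le C2^{-i}\|\nabla f\|_q\le C2^{-i}\ell_Q^{N/q-m-1}.
\]
By \eqref{eq:generation}, generation $i$ contributes at most $C2^{-(i-j)(mq+q-N)}$, which is summable over $i>j$.

For (c), assume $\ell_Q\le\ell_{Q'}$, and let $\Delta\le C\ell_R\le C$ be the numerator in $d(Q,Q')$. For a large constant $M$, consider the cubes $P\supset Q$ with $M\ell_Q\le\ell_P\le\Delta/M$. They lie strictly inside $R$, and there are at least $c\,d(Q,Q')-C_M$ of them. Evaluate the second expression in \eqref{eq:cP} at $x=x_Q$. The function $h_Q$ contributes
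\[
\int_{\ell_Q/\ell_P<|z|<1/\ell_P}\vartheta\cdot H\dd z,
\]
which tends to $1$ as $M\to\infty$. With $z_0=(x_{Q'}-x_Q)/\ell_P$, the function $h_{Q'}$ contributes at most
\[
C\int|\vartheta(z)|\big(\ell_{Q'}/\ell_P+|z-z_0|\big)^{-m}\dd z .
\]
This tends to $0$, since $\ell_{Q'}/\ell_P+|z_0|\ge M/2$. Both limits are uniform, so we may fix $M=M(N,m)$.
\end{proof}

The dimension of the subspace enters the upper bound only through the next lemma. It is a form of the classical fact that the identity of a $k$-dimensional space has $2$-summing norm $\sqrt k$; see \cite{GG}.

\begin{lemma}\label{lem:packing}
Let $q\ge2$ and let $Y$ be a normed space with $\dim Y\le k$. Let $(c_i)$ be seminorms on $Y$ with $\sum_ic_i(f)^q\le\|f\|^q$. Then $\sigma_i=\sup_{\|f\|\le1}c_i(f)$ satisfies $\sum_i\sigma_i^q\le k^{q/2}$.
\end{lemma}

\begin{proof}
We may assume that the family is finite and that all $\sigma_i>0$. Put $S=\sum\sigma_i^q$. By the Hahn--Banach theorem there are linear functionals $\lambda_i$ of norm $\sigma_i$ with $|\lambda_i|\le c_i$. H\"older's inequality gives
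\[
\mathcal E(f):=\sum_i\sigma_i^{q-2}\lambda_i(f)^2\le S^{1-2/q}\|f\|^2 .
\]
If $(e_l)$ is an $\mathcal E$-orthonormal basis of $Y/\ker\mathcal E$, then $\sigma_i^2\le S^{1-2/q}\sum_l\lambda_i(e_l)^2$. Multiplying by $\sigma_i^{q-2}$ and summing over $i$, we find $S\le S^{1-2/q}k$.
\end{proof}

\section{The tree decomposition}\label{sec:trees}

In this section $|\Omega|=1$, and $X\subset W^{m,p}_0(\Omega)$ is a fixed subspace with $\dim X\le k$. Let $Y=\{Du:u\in X\}$ and
\[
\sigma_P=\sup\{c_P(f):f\in Y,\ \|f\|_*\le1\}.
\]
Lemmas~\ref{lem:seminorms}(a) and~\ref{lem:packing} give
\begin{equation}\label{eq:total}
\sum_P\sigma_P^q\le Ck^{q/2}.
\end{equation}

\begin{lemma}\label{lem:pointwise}
For a.e.\ $x\in\Omega$, every cube $Q\ni x$ and every $u\in X$, the function $f=Du$ satisfies
\[
J_x(u)\le\log\frac1{|Q|}+C-c\,\tau_Q(f)^p+p'\sum_{x\in P\subsetneq Q}c_P(f).
\]
\end{lemma}

\begin{proof}
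Let $Q\in\cD_j$, $g=|h_Q|^{p-2}h_Q$ and $\Gamma=\int b(f,h_Q)\dd y$. Then
\begin{equation}\label{eq:gap}
p'\int g\cdot f-(p'-1)\|f\|_p^p=\log\frac1{|Q|}-\Gamma .
\end{equation}
Write $f-h_Q=w_1+w_2$, where $w_1$ is the restriction of $f-h_Q$ to $\{|f-h_Q|>|h_Q|\}$. By \eqref{eq:b}, $\|w_1\|_p^p\le C\Gamma$. If $p\ge2$, the same bound holds for $w_2$. If $p<2$, then $\int|w_2|^2|h_Q|^{p-2}\le C\Gamma$. Since $|h_Q|^{1-p/2}$ is bounded in $L^{r,\infty}$ with $\frac1r=\frac1p-\frac12$, H\"older's inequality gives $\|w_2\|_*\le C\Gamma^{1/2}$. In both cases,
\begin{equation}\label{eq:tau-gap}
\tau_Q(f)^p\le C(1+\Gamma).
\end{equation}

We have $|f|\le2|h_Q|+|w_1|$, and $h_Q$ is bounded in $L^p(\{|y-x|>\frac12\})$. As $f$ vanishes outside $\Omega$, formula \eqref{eq:rep} yields
\[
|u(x)-Tf(x)|\le C\|f\|_{L^p(\{|y-x|>1/2\})}\le C(1+\Gamma)^{1/p}.
\]
For a.e.\ $x$, the convergence $\varphi_i*Tf(x)\to Tf(x)$ holds on a basis of $Y$, hence on all of $Y$. Therefore
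\[
|Tf(x)-\varphi_j*Tf(x)|\le\sum_{x\in P\subsetneq Q}c_P(f).
\]
Finally, $\varphi_j*Tf(x)-\int g\cdot f=\int e\cdot f$, where $e=(\varphi_j*(\eta K))(\cdot-x)-g$. The bound $|\eta K|+|z||\nabla(\eta K)|\le C|z|^{m-N}$ and the decay of $\varphi$ give
\[
|e(y)|\le C\ell_Q(\ell_Q+|y-x_Q|)^{m-N-1}+C\one_{\{|y-x_Q|\le1\}} .
\]
Hence $\|e\|_{L^{p',1}}\le C$ and $\int|e||h_Q|\le C$, so that $|\int e\cdot f|\le C\tau_Q(f)$. Insert these three estimates into \eqref{eq:gap}, absorb $C(1+\Gamma)^{1/p}$ into $\Gamma/2+C$, and use \eqref{eq:tau-gap}.
\end{proof}

\begin{definition}
A \emph{tree} with top $R$ is a family $\cT\ni R$ of cubes contained in $R$ such that $Q\in\cT$ and $Q\subset P\subset R$ imply $P\in\cT$. Its \emph{weight} is $w(\cT)=(\sum_{P\in\cT}\sigma_P^q)^{1/q}$. We denote by $E_\cT$ the set of $x\in\Omega\cap R$ such that every cube $P$ with $x\in P\subset R$ belongs to $\cT$.
\end{definition}

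\begin{lemma}\label{lem:partition}
For every $\varepsilon>0$ there are disjoint trees of weight less than $\varepsilon$ whose sets $E_\cT$ partition $\Omega$. All but at most $C\varepsilon^{-q}k^{q/2}$ of them have their top in $\cD_0$.
\end{lemma}

\begin{proof}
We remove cubes successively. Suppose that for some remaining cube $Q$, the sum of $\sigma_P^q$ over the remaining cubes $P\subset Q$ is at least $\varepsilon^q$. By \eqref{eq:total}, there is such a $Q$ of minimal side. Select it, and remove it with all its remaining subcubes. The proper subcubes just removed form at most $2^N$ trees, whose tops are children of $Q$. By minimality, their weights are less than $\varepsilon$.

The process stops after at most $C\varepsilon^{-q}k^{q/2}$ steps. The cubes that are left form trees of weight less than $\varepsilon$ with tops in $\cD_0$. A point $x\in\Omega$ lying in no selected cube belongs to $E_\cT$ for one of these last trees. Any other $x\in\Omega$ belongs to $E_\cT$ for a tree created by the smallest selected cube containing it.
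\end{proof}

In each tree $\cT$ we choose a \emph{center} $Q_0\in\cT$, together with $f_0\in Y$, such that
\begin{equation}\label{eq:center}
\|f_0-h_{Q_0}\|_*\le\tau_Q(f)\qquad\text{for all }Q\in\cT,\ f\in Y .
\end{equation}
This is possible because of the term $1$ in $\tau_Q$. If the top $R$ is in $\cD_0$, then $h_R=0$, and we take $Q_0=R$ and $f_0=0$. For $x\in E_\cT$ we put $\tau(x)=\tau_{Q_0}(Du_x)$.

\begin{proposition}\label{prop:tree}
There is $\varepsilon=\varepsilon(N,m)>0$ such that, if $w(\cT)\le\varepsilon$ and $E\subset E_\cT$ is measurable, then
\begin{equation}\label{eq:tree}
\int_E\tau^qe^{\rho_X}\dd x\le C\sum_{j:\ 2^{-jN}\le|E|}\exp\big(-c\,d_j(E)^{p/q}\big)\le C,
\end{equation}
where $d_j(E)=\min\{d(Q,Q_0):Q\in\cD_j,\ Q\cap E\ne\emptyset\}$. In particular, for $p\ge2$,
\begin{equation}\label{eq:tails}
\int_E\tau^pe^{\rho_X}\dd x\le C\min\Big\{1,\ \Big(\frac{|E|}{|Q_0|}\Big)^c,\ \Big(\frac{\ell_{Q_0}}{\dist(x_{Q_0},E)}\Big)^c\Big\}.
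\end{equation}
\end{proposition}

\begin{proof}
Let $Q\in\cT$, $f\in Y$ and $d=d(Q,Q_0)$. By \eqref{eq:center} and Lemma~\ref{lem:distance},
\[
\|f-f_0\|_*\le2\tau_Q(f)+Cd^{1/q}.
\]
Write $h_Q-h_{Q_0}=(h_Q-f)+(f-f_0)+(f_0-h_{Q_0})$. The middle term lies in $Y$, so $c_P(f-f_0)\le\sigma_P\|f-f_0\|_*$. Parts (c) and (a) of Lemma~\ref{lem:seminorms} now give
\[
c\,d-C\le\sum_{P\in\cT}c_P(h_Q-h_{Q_0})^q\le C\tau_Q(f)^q+C\varepsilon^qd .
\]
We fix $\varepsilon$ so that the last term can be absorbed. Then, for all $Q\in\cT$ and $f\in Y$,
\begin{equation}\label{eq:one-center}
d(Q,Q_0)^{1/q}+\|f-f_0\|_*+\|f_0-h_Q\|_*+\tau_{Q_0}(f)\le C\tau_Q(f).
\end{equation}

Next, if $|F|\ge2^{-jN}$ and $a_P\ge0$, H\"older's inequality in each generation gives
\begin{equation}\label{eq:average}
\frac1{|F|}\int_F\sum_{i>j}\sum_{P\in\cD_i}a_P\one_P\dd x\le\sum_{i>j}2^{(j-i)N/q}\Big(\sum_{P\in\cD_i}a_P^q\Big)^{1/q}\le C\Big(\sum_{i>j}\sum_{P\in\cD_i}a_P^q\Big)^{1/q}.
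\end{equation}
Let $\Theta=\rho_X+q\log\tau$ on $E$, and let $\Theta^*$ be its decreasing rearrangement. Fix $j$ with $2^{-jN}\le|E|$, and choose $F\subset E$ with $|F|=2^{-jN}$ on which $\Theta\ge\Theta^*(2^{-jN})$. Apply \eqref{eq:average} to $a_P=c_P(f_0)$ and to $a_P=\sigma_P\one_\cT(P)$. By Chebyshev's inequality, there is $x\in F$, outside the null set of Lemma~\ref{lem:pointwise}, such that
\[
\sum_{x\in P\subsetneq Q}c_P(f_0)\le C\Big(\sum_{i>j}\sum_{P\in\cD_i}c_P(f_0)^q\Big)^{1/q}\qquad\text{and}\qquad\sum_{x\in P\subsetneq Q}\sigma_P\le C .
\]
Here $Q$ is the cube of $\cD_j$ containing $x$. It belongs to $\cT$, because $x\in E_\cT$ and $|Q|\le|E|$.

Take $f=Du_x$. By Lemma~\ref{lem:seminorms}(a),(b), the first right-hand side above is at most $C+C\|f_0-h_Q\|_*$. Since $c_P(f)\le c_P(f_0)+\sigma_P\|f-f_0\|_*$, estimate \eqref{eq:one-center} gives $\sum_{x\in P\subsetneq Q}c_P(f)\le C\tau_Q(f)$. Lemma~\ref{lem:pointwise} and \eqref{eq:one-center} then yield
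\[
\Theta^*(2^{-jN})\le\Theta(x)\le\log\frac1{|Q|}+C-c\,\tau_Q(f)^p\le jN\log2+C-c\,d_j(E)^{p/q}.
\]
As $\int_Ee^\Theta\le\sum_{2^{-jN}\le|E|}2^{-(j-1)N}e^{\Theta^*(2^{-jN})}$, the first inequality in \eqref{eq:tree} follows.

If $Q_0\in\cD_{j_0}$, then
\[
d_j(E)\ge|j-j_0|\log2\qquad\text{and}\qquad d_j(E)\ge\log\frac{\dist(x_{Q_0},E)}{\sqrt N\,\ell_{Q_0}} .
\]
These two bounds give the second inequality in \eqref{eq:tree}, and also \eqref{eq:tails} when $q=p$.
\end{proof}

\section{Shortening a long annulus}\label{sec:neck}

In this section $p\ge2$. We write $t=t(y)=\log(1/|y|)$ and $\dd\mu=|y|^{-N}\dd y$. Let $L$ be large, let $a'-a\ge e^{2pL}$, and assume that $B_{e^{-a-L}}\subset\Omega$. Put
\[
\cN=\{a+L<t<a'-L\},\qquad\Phi(u)=\frac{\int_\cN K\cdot Du\dd y}{\int_\cN|K|^{p'}\dd y}.
\]
The functional $\Phi$ is linear and $\Phi(\Lambda)=1$. Given $\omega\in[0,L]$, let
\[
s=a+2L+\omega,\qquad s'=a'-2L-\omega,\qquad\lambda=e^{s'-s-2},
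\]
and let $S=\{s<t<s'\}$ and $\tilde S=\{s<t<s+2\}$.

Fix a smooth function $\zeta$ on $[0,1]$ that equals $1$ near $0$ and vanishes near $1$. On $A=\{s<t<s+1\}$ define $\cC v=\zeta(t-s)(v-v_A)$, where $v_A$ is the mean of $v$ over $A$. Given $u\in W^{m,p}_0(\Omega)$, put $w=u-\Phi(u)\Lambda$ and replace $u$ on $A$ by
\[
\Phi(u)\Lambda+w_A+\cC w .
\]
Do the same on $A'=\{s'-1<t<s'\}$, using the cutoff $\zeta(s'-t)$. Near each of the spheres $\{t=s+1\}$ and $\{t=s'-1\}$, the new function equals $\Phi(u)\Lambda$ plus a constant. Delete the region between these spheres and dilate the inner ball by the factor $\lambda$. On that ball, add the constant that makes the two pieces agree.

This defines a bounded linear operator $u\mapsto\tilde u$ on $W^{m,p}_0(\Omega)$. There is a bounded linear functional $\kappa$ such that
\[
\tilde u(y)=u(y)\ \text{ if }t(y)<s,\qquad\tilde u(\lambda y)=u(y)+\kappa(u)\ \text{ if }t(y)>s'.
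\]
For $\chi\in\{0,1\}$ we set
\[
G_\chi(u)=\int_Sb(Du,\chi H)\dd y-\int_{\tilde S}b(D\tilde u,\chi H)\dd y .
\]
This number depends only on $\omega$ and on the restriction of $u$ to $\cN$.

\begin{lemma}\label{lem:identity}
Let $\chi=0$ if $t(x)<s$ and $\chi=1$ if $t(x)>s'$, and put $\tilde x=\lambda^\chi x$. Then
\[
J_{\tilde x}(\tilde u)+\chi N\log\lambda=J_x(u)+G_\chi(u).
\]
\end{lemma}

\begin{proof}
The integrals of $|Du|^p$ and of $K\cdot Du$ are invariant under dilations. For smooth $u$, formula \eqref{eq:rep} at the origin therefore gives
\[
\kappa(u)=\tilde u(0)-u(0)=\int_{\tilde S}K\cdot D\tilde u-\int_SK\cdot Du .
\]
By density, this expression for $\kappa(u)$ holds for all $u$. Moreover,
\[
J_{\tilde x}(\tilde u)-J_x(u)=p'\chi\kappa(u)+(p'-1)\Big(\int_S|Du|^p-\int_{\tilde S}|D\tilde u|^p\Big).
\]
The claim follows from the definition of $b$, because $\int_S|H|^p-\int_{\tilde S}|H|^p=N\log\lambda$.
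\end{proof}

The term $\chi N\log\lambda$ is the logarithm of the Jacobian of $x\mapsto\tilde x$. Thus $G_\chi$ measures the effect of the operation on the exponential integral.

\begin{proposition}\label{prop:neck}
There is a probability distribution for $\omega\in[0,L]$, depending only on $N,m,L$, with the following property. Let $\chi\in\{0,1\}$ and $\tau\ge1$. Suppose that $u=v+U$, where $v\in W^{m,p}(\R^N)$ has compact support, $\|Dv\|_p\le\tau$, and
\begin{equation}\label{eq:flux}
|y|^{|\nu|}|\partial^\nu(U-\chi\Lambda)|\le\tau e^{-L}\quad\text{on }\cN,\qquad1\le|\nu|\le m .
\end{equation}
Then $\int_{\tilde S}|D\tilde u|^p\le C\tau^p$ for every $\omega$, and $\E\,G_\chi(u)\ge-C\tau^pe^{-cL}$.
\end{proposition}

\begin{proof}
Put $g=|y|^m|Dv|$, so that $\int g^p\dd\mu\le\tau^p$. We first claim that
\begin{equation}\label{eq:CZ}
\int_A\big(|y|^m|D\cC v|\big)^\theta\dd\mu\le C\int_{\R^N}e^{-|t-s|}g^\theta\dd\mu\qquad\text{for }\theta\in\{2,p\}.
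\end{equation}
By dilation we may take $s=0$. In \eqref{eq:rep} for $v$, split the integral into the parts inside and outside $\{-1<t<2\}$. By the Calder\'on--Zygmund inequality, the first part has $W^{m,\theta}(A)$ norm at most $C\|Dv\|_{L^\theta(\{-1<t<2\})}$. On $A$, the derivatives of orders $1,\dots,m$ of the second part are bounded by
\[
C\int\min\{|y|^{N-m},|y|^{-1}\}\,g\dd\mu\le C\int e^{-|t|}g\dd\mu .
\]
Poincar\'e's and Jensen's inequalities now give \eqref{eq:CZ}.

By H\"older's inequality, \eqref{eq:flux} and $a'-a\ge e^{2pL}$, we have $|\Phi(u)-\chi|\le C\tau e^{-L}$. Hence
\begin{equation}\label{eq:errors}
\begin{aligned}
D\tilde u-\chi H&=D\cC v+O(\tau e^{-L}|y|^{-m})&&\text{on }A,\\
Du-\chi H&=Dv+O(\tau e^{-L}|y|^{-m})&&\text{on }\cN .
\end{aligned}
\end{equation}
Together with \eqref{eq:CZ}, and with the same estimates on $A'$, this proves the first assertion.

By \eqref{eq:b}, the measure $b(\xi,\chi H)\dd y$ is comparable to $(\chi z^2+z^p)\dd\mu$, where $z=|y|^m|\xi-\chi H|$. Let $W=\{a+L<t<a+4L\}$. Outside $W$ we have $|t-s|\ge L$. Since $g^2\le1+g^p$, that region contributes at most $C\tau^pe^{-L}$ to the right-hand side of \eqref{eq:CZ}. So \eqref{eq:CZ} and \eqref{eq:errors} give
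\begin{equation}\label{eq:cost}
\int_Ab(D\tilde u,\chi H)\dd y\le C_0\int_We^{-|t-s|}\,b(Du,\chi H)\dd y+C\tau^pe^{-L},
\end{equation}
with $C_0=C_0(N,m)\ge1$. We also have $\int_Wb(Du,\chi H)\dd y\le CL\tau^p$.

Put $\gamma=1/(4C_0)$ and give $\omega$ the density $\gamma e^{\gamma\omega}/(e^{\gamma L}-1)$ on $[0,L]$. Fix $t$, and let $t_*$ be the point of $[0,L]$ nearest to $t-a-2L$. Then
\[
C_0\,\E\,e^{-|t-s|}\le C_0\,\E\,e^{-|t_*-\omega|}\le\frac{4\gamma C_0e^{\gamma t_*}}{e^{\gamma L}-1}=\mathbb P(s<t)+\frac1{e^{\gamma L}-1}.
\]
Taking expectations in \eqref{eq:cost}, we obtain
\[
\E\int_Ab(D\tilde u,\chi H)\dd y\le\E\int_{W\cap S}b(Du,\chi H)\dd y+C\tau^pe^{-cL}.
\]
The same argument applies to $A'$, with $W'=\{a'-4L<t<a'-L\}$ in place of $W$. Since $W$ and $W'$ are disjoint and $b\ge0$, adding the two inequalities completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

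\begin{proof}[Proof of Theorem~\ref{thm:main}]
The norm $\|\nabla^mu\|_p$ is invariant under dilations, and $q/2=\max\{1,\frac N{2m}\}$.

\emph{The upper bound.} We may assume $|\Omega|=1$. Take the trees of Lemma~\ref{lem:partition}, with $\varepsilon$ from Proposition~\ref{prop:tree}. By \eqref{eq:tree}, those whose top is not in $\cD_0$ contribute at most $Ck^{q/2}$ to $\int_\Omega e^{\rho_X}$.

Let $\cT$ have its top $R$ in $\cD_0$, and put $E=\{x\in E_\cT:\sum_{P\ni x}\sigma_P>1\}$. Lemma~\ref{lem:pointwise} with $Q=R$ shows that $\rho_X\le C$ on $E_\cT\setminus E$. If $2^{-jN}\le|E|$, then \eqref{eq:average} provides a point $x\in E$ with
\[
1<\sum_{P\ni x}\sigma_P\le(j+C)\,w(\cT).
\]
Since $Q_0=R$, we have $d_j(E)\ge j\log2$. Therefore \eqref{eq:tree} gives
\[
\int_{E_\cT}e^{\rho_X}\dd x\le C|E_\cT|+C\sum_{j\ge0}(j+C)^qw(\cT)^qe^{-cj^{p/q}}\le C|E_\cT|+Cw(\cT)^q .
\]
Summing over these trees and using \eqref{eq:total}, we get $\int_\Omega e^{\rho_X}\le Ck^{q/2}$.

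\emph{The lower bound.} We may assume $B_3\subset\Omega$. Choose distinct points $x_1,\dots,x_k\in B$, and $\delta$ so small that the balls $B(x_i,\delta/2)$ are disjoint. Let $X$ be spanned by the functions $U_\delta(\cdot-x_i)$. By \eqref{eq:rho} and \eqref{eq:U-energy}, $\rho_X\ge N\log(1/\delta)-C$ on each of these balls. Hence $\MT_k(\Omega)\ge ck$. This settles the cases $p\le2$ and $k=1$.

Now let $p>2$ and $k\ge2$. Put $n=\lfloor k/2\rfloor$ and $\delta=\frac12n^{-1/(2m)}$. The function $\hat U_\delta(\xi)=N\int_\delta^1r^{N-1}\hat\eta(r\xi)\dd r$ is real and even, and
\[
Z:=(2\pi)^{-N}\int(1+|\xi|)^m|\hat U_\delta(\xi)|\dd\xi\le C\delta^{-m}\le C\sqrt n .
\]
Draw $\xi_1,\dots,\xi_n$ independently, with density proportional to $(1+|\xi|)^m|\hat U_\delta(\xi)|$. Fix $\psi\in C_0^\infty(B_3)$ with $\psi=1$ on $B_2$. Let $X$ be spanned by the $2n$ functions $\psi(y)\cos(\xi_l\cdot y)$ and $\psi(y)\sin(\xi_l\cdot y)$. For every $x\in B$, this space contains
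\[
v^x(y)=\frac Zn\sum_{l=1}^n\frac{\operatorname{sgn}\hat U_\delta(\xi_l)}{(1+|\xi_l|)^m}\,\psi(y)\cos\big(\xi_l\cdot(y-x)\big).
\]
By Fourier inversion, $\E v^x=U^x:=U_\delta(\cdot-x)$. At each point, $W=D(v^x-U^x)$ is an average of $n$ independent centered variables bounded by $CZ$. The Marcinkiewicz--Zygmund inequality gives $\E|W(y)|^p\le C(Z/\sqrt n)^p\le C$. Moreover $W=0$ outside $B_3$.

We now use the inequality
\[
|h+W|^p\le|h|^p+p|h|^{p-2}h\cdot W+C\big(|h|^{p-2}|W|^2+|W|^p\big)
\]
with $h=DU^x$. The linear term has mean zero. Also $\int|DU^x|^{p-2}\le C$, because $m(p-2)<N$. Thus $\E\|Dv^x\|_p^p\le N\log(1/\delta)+C$, and
\[
\E\rho_X(x)\ge\E J_x(v^x)\ge N\log(1/\delta)-C\qquad(x\in B).
\]
By Jensen's inequality, $\E\int_Be^{\rho_X}\dd x\ge c\delta^{-N}\ge ck^{N/(2m)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attainment}]
Here $q=p\ge2$, and we may assume $|\Omega|=1$. Let $(X_n)$ be a maximizing sequence of $k$-dimensional subspaces, and write $\rho_n=\rho_{X_n}$. We pass to subsequences freely. Constants may now depend on $k$, $\Omega$ and the sequence, but not on $n$ or on the parameter $L$ used below.

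\emph{Step 1: the limit space.} Choose an Auerbach basis $(u_{l,n})_l$ of $X_n$, so that $\|Du_{l,n}\|_p=1$ and $\max_l|a_l|\le\|D\sum_la_lu_{l,n}\|_p$. We may assume that $u_{l,n}\to u_l$ weakly and a.e. Let $X$ be the span of the $u_l$. For a.e.\ $x$, the maximizers of $J_x$ on $X_n$ have bounded coefficients. Weak lower semicontinuity of the norm then gives
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\rho_n\le\rho_X\quad\text{a.e.}
\end{equation}
By \eqref{eq:Moser} and the density of test functions, $e^{\alpha|u|^{p'}}$ is integrable for every $\alpha$ and every fixed $u\in W^{m,p}_0(\Omega)$. Applying this to a basis of $X$, we get
\begin{equation}\label{eq:allr}
e^{\rho_X}\in L^r(\Omega)\quad\text{for all }r<\infty .
\end{equation}

Apply Section~\ref{sec:trees} to $X_n$. As $\Omega$ is bounded, we obtain a partition into a fixed finite number of sets $E_i$, with center cubes $Q_i$. Write $x_i=x_{Q_i}$, $r_i=\ell_{Q_i}$ and $V_i=U_{Q_i}$; all these objects depend on $n$. If $\operatorname{ess\,inf}_{E_i}\tau\to\infty$, then $\int_{E_i}e^{\rho_n}\to0$ by \eqref{eq:tails}, and we discard the index $i$. For each remaining $i$ there is $v_i\in X_n$ with
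\begin{equation}\label{eq:vi}
\|D(v_i-V_i)\|_p\le C .
\end{equation}
If $r_i$ stays away from zero, then $e^{\rho_n}\one_{E_i}$ is uniformly integrable by \eqref{eq:tails}. In that case \eqref{eq:limsup} gives
\begin{equation}\label{eq:regular}
\int_{E_i}(e^{\rho_n}-e^{\rho_X})_+\dd x\to0 .
\end{equation}
If this happens for every remaining $i$, then $X$ is a maximizer. So we assume that $r_1=\min_ir_i\to0$, and we seek a contradiction.

\emph{Step 2: the long annuli.} The functions $v_1-V_1$ are supported in a fixed ball. By \eqref{eq:rep}, \eqref{eq:vi} and H\"older's inequality, every ball $B'$ of radius $r\le\frac12$ satisfies
\begin{equation}\label{eq:mean}
\frac1{|B'|}\int_{B'}|v_1-V_1|\dd x\le C\big(\log(1/r)\big)^{1/p'}.
\end{equation}
Suppose that $d=r_1+\dist(x_1,\R^N\setminus\Omega)\to0$. Since $\Omega$ is Lipschitz, $B(x_1,2d)\setminus\Omega$ contains a ball of radius $cd$. There $v_1=0$ and $V_1\ge N\log\frac1{5d}$, which contradicts \eqref{eq:mean}. So $x_1$ stays in a compact subset of $\Omega$. For each $n$ we take $x_1$ as the origin and use the coordinate $t$ of Section~\ref{sec:neck}.

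Put $t_0=0$ and $t_i=-\log(r_i+|x_i|)$. Then $-C\le t_i\le t_1\to\infty$. Let $L$ be large and set
\[
\Omega'=\bigcup_i\{x\in E_i:|t(x)-t_i|\le L\}.
\]
We claim that
\begin{equation}\label{eq:kept}
\int_{\Omega'}e^{\rho_n}\dd x\ge\MT_k(\Omega)-Ce^{-cL}-o(1)\qquad(n\to\infty).
\end{equation}
Indeed, the set $\{t<t_i-L\}$ has distance at least $(e^L-1)r_i$ from $x_i$. If $r_i+|x_i|\le e^{L/2}r_i$, the set $\{t>t_i+L\}$ has measure at most $Ce^{-NL/2}r_i^N$. Otherwise it has distance at least $\frac12e^{L/2}r_i$ from $x_i$. In each case \eqref{eq:tails} applies, and \eqref{eq:kept} follows.

Arrange the numbers $t_i$, including $t_0$, in increasing order. We may assume that each gap $(a,a')$ between consecutive ones has either bounded length or length tending to infinity. Call the gaps of the second kind \emph{long}. Every long gap has $a\ge0$ and satisfies the assumptions of Section~\ref{sec:neck} for large $n$. For such a gap, put $\chi=1$ if $t_i\ge a'$ and $\chi=0$ if $t_i\le a$. Then
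\begin{equation}\label{eq:Vi}
|y|^{|\nu|}|\partial^\nu(V_i-\chi\Lambda)|\le Ce^{-L}\quad\text{on }\cN,\qquad1\le|\nu|\le m .
\end{equation}
In the first case, $r_i+|x_i|\le e^{-L}|y|$ on $\cN$, and $V_i$ equals $\Lambda(\cdot-x_i)$ plus a constant there. In the second case, $|y|\le e^{-L}(r_i+|x_i|)$ on $\cN$, and we use \eqref{eq:U}.

\emph{Step 3: the loss.} Perform the operation of Section~\ref{sec:neck} on all long gaps, from the innermost outwards, with the same random parameter $\omega$. We obtain a linear map $u\mapsto\tilde u$ and a space $\tilde X_n=\{\tilde u:u\in X_n\}$ of dimension at most $k$. Outside the annuli $S$ we also obtain an injective piecewise dilation $x\mapsto\tilde x$. It is the identity on $\{t<2L\}$, where $\tilde u=u$.

Let $x\in\Omega'\cap E_i$. Then $\|D(u_x-V_i)\|_p\le C\tau(x)$. For each long gap, the value of $\chi$ in \eqref{eq:Vi} is the one assigned to $x$ in Lemma~\ref{lem:identity}. An inner operation does not change $u_x$ on the outer annuli $\cN$, so the terms $G_\chi(u_x)$ of the different gaps add up. Lemma~\ref{lem:identity} and Proposition~\ref{prop:neck} give
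\[
\E\Big[\rho_{\tilde X_n}(\tilde x)+\log\det\frac{\partial\tilde x}{\partial x}\Big]\ge\rho_n(x)-C\tau(x)^pe^{-cL}.
\]
We change variables, and use Jensen's inequality, $e^z\ge1+z$, \eqref{eq:tails} and \eqref{eq:kept}. This yields constants $c_1,C_1>0$ such that, for every measurable $F\subset\Omega\cap\{t<2L\}$,
\begin{equation}\label{eq:loss}
\E\int_{\Omega\setminus F}e^{\rho_{\tilde X_n}}\dd x\ge\MT_k(\Omega)-\int_Fe^{\rho_n}\dd x-C_1e^{-c_1L}-o(1).
\end{equation}

\emph{Step 4: the gain.} Put $\delta=\min\{1,c_1/N\}$ and $F=\{\delta L<t<\delta L+1\}$. Then $|F|\ge ce^{-c_1L}$.

After the intervals $(s,s')$ are removed from $[0,t_1]$, the remaining length is at most $CL$. Hence \eqref{eq:U}, \eqref{eq:vi} and the first assertion of Proposition~\ref{prop:neck} give $\|D\tilde v_1\|_p^p\le CL$. On $F$ we have $\tilde v_1=v_1$. By \eqref{eq:U} and \eqref{eq:mean}, the mean of $v_1$ over $F$ is at least $\delta L$ when $L$ is large. Since $\rho_{\tilde X_n}\ge(|\tilde v_1|/\|D\tilde v_1\|_p)^{p'}$, Jensen's inequality gives, for every $\omega$,
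\begin{equation}\label{eq:gain}
\int_Fe^{\rho_{\tilde X_n}}\dd x\ge|F|\exp\frac{(\delta L)^{p'}}{(CL)^{p'/p}}=|F|e^{c_2L},
\end{equation}
where $c_2>0$ does not depend on $L$.

It remains to estimate the original integral over $F$. Each $t_i$ is either bounded or tends to infinity. So if $r_i\to0$ and $L$ is large, then $x_i$ stays at a positive distance from $F$, and $\int_{F\cap E_i}e^{\rho_n}\to0$ by \eqref{eq:tails}. For the other indices we use \eqref{eq:regular}. H\"older's inequality and \eqref{eq:allr}, with $r$ large enough, then give
\begin{equation}\label{eq:old}
\int_Fe^{\rho_n}\dd x\le C|F|^{1-1/r}+o(1)\le C|F|e^{c_2L/2}+o(1).
\end{equation}
Combine \eqref{eq:loss}, \eqref{eq:gain} and \eqref{eq:old}, and let $n\to\infty$. We obtain
\[
\MT_k(\Omega)\ge\MT_k(\Omega)-C_1e^{-c_1L}+|F|\big(e^{c_2L}-Ce^{c_2L/2}\big).
\]
Since $|F|\ge ce^{-c_1L}$, and $\MT_k(\Omega)<\infty$ by Theorem~\ref{thm:main}, this is impossible for large $L$.
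\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Here $p=N$. Put $t=N\log(1/|x|)$ and $\phi(t)=t^{1-\beta}$, and write each $u\in X$ as
\[
u(x)=\alpha_{N,\beta}^{-1/\gamma_{N,\beta}}\int_0^{\phi(t)}f(s)\dd s .
\]
A change of variables gives $\|u\|_{w_\beta}=\|f\|_{L^N(0,\infty)}$; see \cite[Section~2]{OOP}. Let $Y$ be the $k$-dimensional space of these $f$, and put
\[
\varrho(s)=\sup\Big\{\Big|\int_0^sf\Big|^{p'}:f\in Y,\ \|f\|_N\le1\Big\}\le s .
\]
The integral to be estimated equals $|B|\int_0^\infty|Z_\lambda|e^{-\lambda}\dd\lambda$, where
\[
Z_\lambda=\big\{t>0:\ t-\varrho(\phi(t))^{1/(1-\beta)}\le\lambda\big\}.
\]
It therefore suffices to prove that $|Z_\lambda|\le C_Nk^{N/2}\lambda$.

Let $M\ge2$. As in \eqref{eq:rho}, we have $s-\varrho(s)=\min_{f\in Y}\int b(f,\one_{(0,s)})$. So by \eqref{eq:b}, for each $t\in Z_\lambda$ with $t\ge M\lambda$ there is $f_t\in Y$ with
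\[
c\,\|f_t-\one_{(0,\phi(t))}\|_N^N\le\phi(t)-\phi(t-\lambda)\le2\lambda\phi'(t).
\]
Let $t'\ge t+M\lambda$ be another point of $Z_\lambda$, and let $I=(\phi(t),\phi(t'))$. Then $|I|\ge M\lambda\phi'(2t)\ge\frac12M\lambda\phi'(t)$, while $\phi'(t')\le\phi'(t)$. If $M=M(N)$ is large, it follows that $g=f_{t'}-f_t\in Y$ satisfies $\|g-\one_I\|_N\le\frac13|I|^{1/N}$. Hence $\|g\one_I\|_N\ge\frac12\|g\|_N>0$.

By Lemma~\ref{lem:packing}, applied to the seminorms $f\mapsto\|f\one_I\|_N$, there are at most $2^Nk^{N/2}$ disjoint intervals of this kind. Thus every $M\lambda$-separated subset of $Z_\lambda\cap[M\lambda,\infty)$ has at most $2^Nk^{N/2}+1$ points. This gives $|Z_\lambda|\le C_Nk^{N/2}\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} D.~R. Adams, \emph{A sharp inequality of J.~Moser for higher order derivatives}, Ann. of Math. (2) \textbf{128} (1988), 385--398.

\bibitem{ANN} R.~Arora, P.~T. Nam and P.-T. Nguyen, \emph{Semiclassical Moser--Trudinger inequalities}, Trans. Amer. Math. Soc. \textbf{377} (2024), no.~5; arXiv:2305.01456.

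\bibitem{BS} M.~Sh. Birman and M.~Z. Solomyak, \emph{Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. \textbf{73} (1967), 331--355.

\bibitem{CR} M.~Calanchi and B.~Ruf, \emph{On Trudinger--Moser type inequalities with logarithmic weights}, J. Differential Equations \textbf{258} (2015), 1967--1989.

\bibitem{CRN} M.~Calanchi and B.~Ruf, \emph{Trudinger--Moser type inequalities with logarithmic weights in dimension $N$}, Nonlinear Anal. \textbf{121} (2015), 403--411.

\bibitem{CC} L.~Carleson and S.-Y.~A. Chang, \emph{On the existence of an extremal function for an inequality of J.~Moser}, Bull. Sci. Math. (2) \textbf{110} (1986), 113--127.

\bibitem{DM} A.~DelaTorre and G.~Mancini, \emph{Improved Adams-type inequalities and their extremals in dimension $2m$}, arXiv:1711.00892.

\bibitem{Oliveira} J.~F. de Oliveira, \emph{Extremals for Trudinger--Moser inequalities via polygonal profiles}, arXiv:2610.33439.

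\bibitem{OOP} J.~F. de Oliveira, J.~M. do \'O and R.~C. Ponciano, \emph{A uniform lower bound for logarithmic Trudinger--Moser suprema in dimension $N\ge3$}, arXiv:2611.11022.

\bibitem{OM} J.~F. de Oliveira and A.~C. Macedo, \emph{Estimate for concentration level of the Adams functional and extremals for Adams-type inequality}, arXiv:2106.06760.

\bibitem{FLM} T.~Figiel, J.~Lindenstrauss and V.~D. Milman, \emph{The dimension of almost spherical sections of convex bodies}, Acta Math. \textbf{139} (1977), 53--94.

\bibitem{Flucher} M.~Flucher, \emph{Extremal functions for the Trudinger--Moser inequality in $2$ dimensions}, Comment. Math. Helv. \textbf{67} (1992), 471--497.

\bibitem{Frank} R.~L. Frank, \emph{Lieb--Thirring inequalities and other functional inequalities for orthonormal systems}, Proc. Int. Cong. Math. 2022, Vol.~5, 3756--3774.

\bibitem{GG} D.~J.~H. Garling and Y.~Gordon, \emph{Relations between some constants associated with finite dimensional Banach spaces}, Israel J. Math. \textbf{9} (1971), 346--361.

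\bibitem{LiSun} J.~Li and W.~Sun, \emph{A dual variational principle for the Moser--Trudinger inequality: existence, uniqueness and stability of extremals}, arXiv:2610.25375.

\bibitem{LiZeng} Z.~Li and X.~Zeng, \emph{Critical optimizers for the finite-rank fractional Lieb--Thirring inequality}, arXiv:2610.41148.

\bibitem{Lieb} E.~H. Lieb, \emph{An $L^p$ bound for the Riesz and Bessel potentials of orthonormal functions}, J. Funct. Anal. \textbf{51} (1983), 159--165.

\bibitem{Lin} K.-C. Lin, \emph{Extremal functions for Moser's inequality}, Trans. Amer. Math. Soc. \textbf{348} (1996), 2663--2671.

\bibitem{LuYang} G.~Lu and Y.~Yang, \emph{Adams' inequalities for bi-Laplacian and extremal functions in dimension four}, Adv. Math. \textbf{220} (2009), 1135--1170.

\bibitem{Moser} J.~Moser, \emph{A sharp form of an inequality by N.~Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

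\bibitem{NT} P.-T. Nguyen and T.-D. Tran, \emph{Semiclassical Moser--Trudinger type inequalities for orthonormal families in $\R^2$}, arXiv:2610.16922.

\bibitem{ONeil} R.~O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. \textbf{30} (1963), 129--142.

\bibitem{Pisier} G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp.~V, \'Ecole Polytechnique.

\bibitem{Trudinger} N.~S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. \textbf{17} (1967), 473--483.

\bibitem{Widman} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

\end{thebibliography}

\end{document}
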